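\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof for randomized GP hierarchies]{A short proof of local existence for randomized Gross-Pitaevskii hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of Sohinger's local existence theorems for the \emph{independently} and the \emph{dependently randomized Gross-Pitaevskii hierarchy} on $\mathbb{T}^d$. The main point is a norm on random density matrices in which the randomized collision operator is bounded even when its argument depends on the same random parameter. On non-resonant initial data, this norm equals the Sobolev norm. Each hierarchy is then solved by estimating a single collision and summing a binomial series. The solutions are continuous in time without additional regularity of the data.
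\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the two randomized hierarchies}

The Gross-Pitaevskii hierarchy is a linear system for a sequence of \emph{density matrices} $\gamma^{(k)}(t):\Lambda^k\times\Lambda^k\to\mathbb{C}$, $k\geq1$. It arises when the cubic nonlinear Schr\"odinger equation is derived from many-body dynamics \cite{ESY}. We work on $\Lambda=\mathbb{T}^d$, with $d\geq1$ arbitrary, and impose no symmetry on the $\gamma^{(k)}$.

Sohinger and Staffilani \cite{SoSt} inserted random signs into the Fourier representation of the collision operators of this system. This leads to the equations
\begin{equation}
\label{GP}
i\partial_t\gamma^{(k)}+(\Delta_{\vec x_k}-\Delta_{\vec x_k'})\gamma^{(k)}
=[B^{(k+1)}]^{\omega_{k+1}}\gamma^{(k+1)},
\qquad \gamma^{(k)}\big|_{t=0}=\gamma_0^{(k)},
\end{equation}
whose terms are defined in Section \ref{Notation}. The data $\Gamma(0)=(\gamma_0^{(k)})_k$ are deterministic, and each $\omega_{k+1}$ lies in a probability space $\Omega$. In the \emph{independently randomized} hierarchy, $(\omega_2,\omega_3,\ldots)$ ranges over the product probability space $\Omega^*=\prod_{k\geq2}\Omega$. In the \emph{dependently randomized} hierarchy, all the $\omega_{k+1}$ equal a single $\omega\in\Omega$.

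\subsection{Statement of the problem. Main results}

Let $H^\alpha_k$ be the Sobolev space of density matrices of order $k$, and let $\U^{(k)}(t)$ be the free evolution. Following \cite{CP1,So}, we put, for $\xi>0$,
$$
\|\Gamma\|_{\HH^\alpha_\xi}:=\sum_{k\geq1}\xi^k\|\gamma^{(k)}\|_{H^\alpha_k},
\qquad
\|\Gamma\|_{L^2(\widetilde\Omega)\HH^\alpha_\xi}:=\sum_{k\geq1}\xi^k\|\gamma^{(k)}\|_{L^2(\widetilde\Omega;H^\alpha_k)}.
$$
Here $\widetilde\Omega$ is $\Omega^*$ in the independent case and $\Omega$ in the dependent case. We call $\Gamma=(\gamma^{(k)})_k$ a \emph{solution} on $[0,T]$ if, for every $k$, both $\gamma^{(k)}$ and the right-hand side of \eqref{GP} are continuous functions of time with values in $L^2(\widetilde\Omega;H^\alpha_k)$, and
\begin{equation}
\label{Duhamel}
\gamma^{(k)}(t)=\U^{(k)}(t)\gamma_0^{(k)}-i\int_0^t\U^{(k)}(t-s)\,[B^{(k+1)}]^{\omega_{k+1}}\gamma^{(k+1)}(s)\,ds
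\end{equation}
holds in that space for \emph{every} $t\in[0,T]$. We prove the following.

\begin{maintheorem}
\label{ThmA}
Let $\alpha>\frac d4$. There is $C=C(\alpha,d)>0$ with the following property. If $\xi,\xi',T>0$ satisfy $\xi+CT\leq\xi'$ and $\Gamma(0)\in\HH^\alpha_{\xi'}$, then the independently randomized hierarchy has a solution $\Gamma\in C([0,T];L^2(\Omega^*)\HH^\alpha_\xi)$ with
$$\sup_{0\leq t\leq T}\|\Gamma(t)\|_{L^2(\Omega^*)\HH^\alpha_\xi}\leq\|\Gamma(0)\|_{\HH^\alpha_{\xi'}}.$$
\end{maintheorem}

A deterministic density matrix of order $k$ is \emph{non-resonant} if its Fourier coefficient at $(p_1,\ldots,p_k;p_1',\ldots,p_k')$ vanishes unless
\begin{equation}
\label{NR}
|p_1|>\cdots>|p_k|>|p_1'|>\cdots>|p_k'|.
\end{equation}

\begin{maintheorem}
\label{ThmB}
Let $\alpha\geq0$ and $C=2\cdot3^{\alpha/2}$. If $\xi,\xi',T>0$ satisfy $\xi+CT\leq\xi'$ and $\Gamma(0)\in\HH^\alpha_{\xi'}$ has non-resonant components, then the dependently randomized hierarchy has a solution $\Gamma\in C([0,T];L^2(\Omega)\HH^\alpha_\xi)$ with
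$$\sup_{0\leq t\leq T}\|\Gamma(t)\|_{L^2(\Omega)\HH^\alpha_\xi}\leq\|\Gamma(0)\|_{\HH^\alpha_{\xi'}}.$$
\end{maintheorem}

Taking $T=(\xi'-\xi)/C$, we recover all four main theorems of \cite{So}. Theorem \ref{ThmA} contains Theorems 1 and 2 there, and Theorem \ref{ThmB} contains Theorems 3 and 4. In \cite{So}, the ratio $\xi/\xi'$ is assumed to be small, and continuity in time is obtained for data in $\HH^{\alpha_0}_{\xi'}\subseteq\HH^\alpha_{\xi'}$ with $\alpha_0>\alpha$. Here any $\xi<\xi'$ is allowed, and regularity $\alpha$ suffices.

\subsection{Previously known results}

The only earlier proof that we know of is the one in \cite{So}. It takes two estimates from \cite{SoSt} as input: an averaged bound for one collision (Theorem 3.1), and a bound for arbitrarily long chains of collisions acting on non-resonant data (Proposition 6.2). It then follows the truncation method of T.~Chen and Pavlovi\'c \cite{CP3}. The truncated solutions and their collision terms are shown to converge separately, and the two limits are matched through an auxiliary integral equation. Continuity in time comes from a further equicontinuity argument. In the dependent case, the proof rests on explicit formulas for chains of collisions and for differences of such chains.

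For the deterministic hierarchy on $\mathbb{R}^d$ with $\alpha>\frac d2$, the collision operators are bounded between Sobolev spaces. In that setting, Z.~Chen and Liu \cite{CL} summed the Duhamel series directly by the binomial theorem. Their argument has a precursor in \cite{CP2} and is a form of Ovsyannikov's method; see \cite{F}.

\subsection{Ideas and techniques used in the proofs}

We choose spaces of random density matrices in which the randomized collision operators are bounded. The computation of \cite{CL}, which we reproduce, then solves both hierarchies.

In the independent case, the space at level $k$ consists of the functions of $\omega_{k+1},\omega_{k+2},\ldots$. This builds the bookkeeping of random parameters from \cite{So} into a definition. The estimate that we need is Theorem 3.1 of \cite{SoSt}. We prove it by the same mechanism, the orthogonality of products of signs, arranged as one application of the Cauchy-Schwarz inequality.

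The new step concerns the dependent case. There the averaged estimate cannot be iterated, because the operator and its argument depend on the same $\omega$. This is why \cite{SoSt,So} estimate whole chains. However, after conjugation by random signs, a collision simply adds up Fourier coefficients. (This conjugation also underlies the factorized solutions in \cite{SoSt}.) We therefore measure a random density matrix by the largest $L^2(\Omega)$ norm of a weighted sum of its conjugated coefficients. A sum of such sums is again such a sum, so each collision is bounded, and non-resonance is needed only at time zero. The norm is a weighted version of the classical norm on unconditionally summable sequences \cite{DJT}, and its comparison with the Sobolev norm is Orlicz's sign-averaging argument \cite{O}.

As a result, we need no truncated hierarchies, auxiliary equation, equicontinuity estimates or formulas for chains. None of the results cited above is assumed in the proofs.

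\subsection{Organization of the paper}

Section \ref{Notation} contains the definitions and the summation of the Duhamel series. Theorem \ref{ThmA} is proved in Section \ref{Independent}, and Theorem \ref{ThmB} in Section \ref{Dependent}.

\section{Notation and the Duhamel series}
\label{Notation}

Let $Z_k:=(\Z^d)^k\times(\Z^d)^k$ and $\langle a\rangle:=(1+|a|^2)^{1/2}$, and fix $\alpha\geq0$. For $p=(p_1,\ldots,p_k;p_1',\ldots,p_k')\in Z_k$, put
$$
e_p:=\prod_{j=1}^ke^{ip_j\cdot x_j-ip_j'\cdot x_j'},\qquad
w(p):=\prod_{j=1}^k\langle p_j\rangle^\alpha\langle p_j'\rangle^\alpha,\qquad
E(p):=\sum_{j=1}^k\big(|p_j|^2-|p_j'|^2\big).
$$
For a density matrix $f=\sum_pf_pe_p$, we define\footnote{We normalize the measure on $\Lambda$. Using Lebesgue measure instead amounts to multiplying $\xi$ and $\xi'$ by $(2\pi)^d$.}
$$
\|f\|_{H^\alpha_k}^2:=\sum_pw(p)^2|f_p|^2,\qquad \U^{(k)}(t)f:=\sum_pe^{-itE(p)}f_pe_p.
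$$
We abbreviate $L_k:=L^2(\widetilde\Omega;H_k^\alpha)$, so that $\|f\|_{L_k}^2=\sum_pw(p)^2\|f_p\|_{L^2(\widetilde\Omega)}^2$. For a finite set $F\subset Z_k$, let $P_Ff:=\sum_{p\in F}f_pe_p$. We call $f\in L_k$ a \emph{polynomial} if $f=P_Ff$ for some $F$. Its coefficients may be random.

There are $2k$ \emph{collision maps} $\pi_j^\pm:Z_{k+1}\to Z_k$, $1\leq j\leq k$. Each deletes the entries $p_{k+1}$ and $p_{k+1}'$. In addition, $\pi_j^+$ replaces $p_j$ by $p_j+p_{k+1}-p_{k+1}'$, while $\pi_j^-$ replaces $p_j'$ by $p_j'+p_{k+1}'-p_{k+1}$. Thus a collision map $\pi$ replaces three entries $a,b,c$, in fixed positions, by the single entry $a+b-c$, and keeps the others. Since $1+|a+b-c|^2\leq3(1+|a|^2+|b|^2+|c|^2)$, we have
\begin{equation}
\label{weight}
\frac{w(\pi p)}{w(p)}=\Big(\frac{\langle a+b-c\rangle}{\langle a\rangle\langle b\rangle\langle c\rangle}\Big)^\alpha\leq3^{\alpha/2}.
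\end{equation}

Let $(h_\zeta)_{\zeta\in\Z^d}$ be independent random variables on $\Omega$, each equal to $\pm1$ with probability $\frac12$. The products $\prod_{\zeta\in S}h_\zeta$, indexed by the finite sets $S\subset\Z^d$, are orthonormal in $L^2(\Omega)$. For $p\in Z_k$, put
$$\chi_p:=\prod_{j=1}^kh_{p_j}h_{p_j'}.$$
This is the product associated with the set of values that occur an odd number of times in $p$. For a collision map $\pi$, define
\begin{equation}
\label{B}
B_\pi^\omega f:=\sum_{p\in Z_{k+1}}\chi_{\pi p}(\omega)\,\chi_p(\omega)\,f_p\,e_{\pi p},
\qquad
[B^{(k+1)}]^\omega:=\sum_{j=1}^k\big(B^\omega_{\pi_j^+}-B^\omega_{\pi_j^-}\big).
\end{equation}
The signs of the unchanged entries cancel, so $\chi_{\pi p}\chi_p=h_{a+b-c}h_ah_bh_c$. Hence $B^\omega_{\pi_j^\pm}$ is the operator $[B^\pm_{j,k+1}]^\omega$ of \cite{SoSt,So}.\footnote{In the display defining $[B^-_{1,k+1}]^\omega$ in the arXiv version of \cite{So}, the prime on $\xi_1$ is missing from the subscripts of $h$. We use the intended operator, which is the one computed with in Example 1 of that paper.} We write $B_\pi$ for $B_\pi^{\omega_{k+1}}$ in the independent case and for $B_\pi^\omega$ in the dependent case.

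At low regularity, the series in \eqref{B} need not converge absolutely. We require it to converge unconditionally in $L_k$. That is, $B_\pi f$ is the limit in $L_k$ of $B_\pi P_Ff$ as the finite set $F$ increases to $Z_{k+1}$. We will prove that this limit exists for our solutions.

\begin{definition}
A Banach space $X_k\subseteq L_k$ is \textbf{admissible} if:
\begin{itemize}
\item[i)] $\|f\|_{L_k}\leq\|f\|_{X_k}$ for all $f\in X_k$;
\item[ii)] for every $\mu:Z_k\to\mathbb{C}$ with $|\mu|\leq1$, the operator $f\mapsto\sum_p\mu(p)f_pe_p$ maps $X_k$ to itself with norm at most $1$;
\item[iii)] the polynomials in $X_k$ are dense in $X_k$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{Summation}
Let $X_k$, $k\geq1$, be admissible. Suppose that there is $K>0$ such that, for all $k$, all collision maps $\pi:Z_{k+1}\to Z_k$ and all polynomials $f\in X_{k+1}$,
\begin{equation}
\label{OneStep}
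B_\pi f\in X_k\qquad\text{and}\qquad\|B_\pi f\|_{X_k}\leq K\|f\|_{X_{k+1}}.
\end{equation}
Let $\xi,\xi',T>0$ satisfy $\xi+CT\leq\xi'$, where $C:=2K$. Suppose that $\gamma_0^{(k)}\in X_k$ and $M:=\sum_k(\xi')^k\|\gamma_0^{(k)}\|_{X_k}<\infty$. Then there is a solution $\Gamma\in C([0,T];L^2(\widetilde\Omega)\HH^\alpha_\xi)$ with
\begin{equation}
\label{Apriori}
\sum_{k\geq1}\xi^k\sup_{0\leq t\leq T}\|\gamma^{(k)}(t)\|_{X_k}\leq M.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} The operators on $X_k$.

By ii), $P_F$ and $\U^{(k)}(t)$ have norm at most $1$ on $X_k$. For a polynomial $f\in X_k$, it is clear that $P_Ff\to f$ and that $t\mapsto\U^{(k)}(t)f$ is continuous in $X_k$. By iii), both facts hold for all $f\in X_k$. By iii) and \eqref{OneStep}, $B_\pi$ has a bounded extension $X_{k+1}\to X_k$. Its value at $f$ is the limit of $B_\pi P_Ff$ in $X_k$, hence also in $L_k$, by i). So the extension is given by the series \eqref{B}. In particular, $A_k:=[B^{(k+1)}]^{\omega_{k+1}}$ maps $X_{k+1}$ to $X_k$ with norm at most $Ck$.

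\medskip

\textbf{Step 2:} Summation, as in \cite{CL}.

Define $D_n^{(k)}\in C([0,T];X_k)$ recursively by
\begin{equation}
\label{Recursion}
D_0^{(k)}(t):=\U^{(k)}(t)\gamma_0^{(k)},\qquad
D_{n+1}^{(k)}(t):=-i\int_0^t\U^{(k)}(t-s)A_kD_n^{(k+1)}(s)\,ds.
\end{equation}
Since $\frac k{n+1}\binom{k+n}n=\binom{k+n}{n+1}$, induction on $n$ gives
$$\|D_n^{(k)}(t)\|_{X_k}\leq\binom{k+n-1}n(Ct)^n\,\|\gamma_0^{(k+n)}\|_{X_{k+n}}.$$
Collecting the terms with $k+n=\ell$, we obtain from the binomial theorem that
$$
\sum_{k\geq1}\sum_{n\geq0}\xi^k\sup_{0\leq t\leq T}\|D_n^{(k)}(t)\|_{X_k}
\leq\sum_{\ell\geq1}\xi(\xi+CT)^{\ell-1}\|\gamma_0^{(\ell)}\|_{X_\ell}\leq M.
$$
Thus $\gamma^{(k)}:=\sum_nD_n^{(k)}$ converges in $C([0,T];X_k)$ and satisfies \eqref{Apriori}. Since $A_k$ is bounded, $A_k\gamma^{(k+1)}$ is continuous, and summing \eqref{Recursion} over $n$ gives \eqref{Duhamel}. Finally, i), \eqref{Apriori} and dominated convergence in $k$ show that $\Gamma$ is continuous with values in $L^2(\widetilde\Omega)\HH^\alpha_\xi$.
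\end{proof}

\begin{remark}
The partial sums $\sum_{n\leq N-k}D_n^{(k)}$ are the truncated solutions of \cite{So}, so we obtain the same solution as that paper. The bound on the collision term recorded there also follows. If $\delta:=\xi'-\xi-CT>0$, apply \eqref{Apriori} with $\xi+\delta$ in place of $\xi$. Since $k\xi^k\delta\leq(\xi+\delta)^{k+1}$, this gives
$$\sum_{k\geq1}\xi^k\sup_{0\leq t\leq T}\|A_k\gamma^{(k+1)}(t)\|_{L_k}\leq\frac{CM}{\delta}.$$
\end{remark}

\section{The independently randomized hierarchy}
\label{Independent}

\subsection{The estimate for one collision}

The following bound is due to Sohinger and Staffilani \cite[Theorem 3.1]{SoSt}.

\begin{proposition}
\label{Averaged}
Let $\alpha>\frac d4$, and define $K>0$ by $K^2:=6\cdot3^\alpha+2\sum_{r\in\Z^d}\langle r\rangle^{-4\alpha}<\infty$. For every collision map $\pi:Z_{k+1}\to Z_k$ and every deterministic polynomial $f$ of order $k+1$,
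$$\|B_\pi^\omega f\|_{L^2(\Omega;H^\alpha_k)}\leq K\|f\|_{H^\alpha_{k+1}}.$$
\end{proposition}

\begin{proof}
Partition $Z_{k+1}$ into classes $Q$ according to the frequency $\pi p$ and the random variable $\chi_p$. The vector $\chi_{\pi p}\chi_pe_{\pi p}\in L^2(\Omega;H^\alpha_k)$ has norm $w(\pi p)$ and depends only on the class of $p$. Different classes give orthogonal vectors. Put $\rho(p):=w(\pi p)^2/w(p)^2$. By the Cauchy-Schwarz inequality,
$$
\|B_\pi^\omega f\|^2_{L^2(\Omega;H^\alpha_k)}
=\sum_Q\Big|\sum_{p\in Q}w(\pi p)f_p\Big|^2
\leq\sum_Q\Big(\sum_{p\in Q}\rho(p)\Big)\Big(\sum_{p\in Q}w(p)^2|f_p|^2\Big).
$$
It remains to check that $\sum_{p\in Q}\rho(p)\leq K^2$. Recall from \eqref{weight} that $\rho\leq3^\alpha$.

Within a class, only the three colliding entries $a,b,c$ can vary. Both $n:=a+b-c$ and $h_ah_bh_c$ are fixed. Hence so is the set $S$ of values occurring an odd number of times in $(a,b,c)$. This set has three elements or one.

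If $|S|=3$, then $(a,b,c)$ is an ordering of $S$, and the sum is at most $6\cdot3^\alpha$.

If $S=\{s\}$, then $(a,b,c)$ is $(r,r,s)$, $(s,r,r)$ or $(r,s,r)$ for some $r\in\Z^d$. In the first case $2r=n+s$, which allows at most one triple. In the other two cases $n=s$, so $\rho(p)=\langle r\rangle^{-4\alpha}$. The sum is therefore at most $3^\alpha+2\sum_r\langle r\rangle^{-4\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}

Let $X_k$ be the closed subspace of $L_k=L^2(\Omega^*;H^\alpha_k)$ formed by the functions of $(\omega_{k+1},\omega_{k+2},\ldots)$ alone, with the norm of $L_k$. It is admissible, since Fourier multipliers, including the $P_F$, introduce no new random parameters. It contains $\gamma_0^{(k)}$, with $\|\gamma_0^{(k)}\|_{X_k}=\|\gamma_0^{(k)}\|_{H^\alpha_k}$.

Let $f\in X_{k+1}$ be a polynomial. Then $B_\pi^{\omega_{k+1}}f\in X_k$. For fixed $(\omega_{k+2},\omega_{k+3},\ldots)$, the polynomial $f$ is deterministic, so Proposition \ref{Averaged} applies in the variable $\omega_{k+1}$. Squaring and integrating over the remaining variables gives \eqref{OneStep}. Proposition \ref{Summation} now yields the theorem, with $C=2K$. \qed

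\section{The dependently randomized hierarchy}
\label{Dependent}

\subsection{A norm in which one collision is bounded}

In this section, $\alpha\geq0$ and $L_k=L^2(\Omega;H^\alpha_k)$. For $f\in L_k$, define
\begin{equation}
\label{Norm}
\tn{f}_k:=\sup_m\Big\|\sum_{p\in Z_k}m(p)\,\chi_p\,f_p\Big\|_{L^2(\Omega)}\in[0,\infty].
\end{equation}
The supremum runs over the deterministic, finitely supported functions $m:Z_k\to\mathbb{C}$ with $|m|\leq w$. It is finite for every polynomial.

\begin{proposition}
\label{Key}
The quantity \eqref{Norm} has the following properties.
\begin{itemize}
\item[a)] $\|f\|_{L_k}\leq\tn{f}_k$ for all $f\in L_k$.
\item[b)] If $f\in H^\alpha_k$ is deterministic and non-resonant, then $\tn{f}_k=\|f\|_{H^\alpha_k}$.
\item[c)] $\tn{B_\pi^\omega f}_k\leq3^{\alpha/2}\,\tn{f}_{k+1}$ for every collision map $\pi$ and every polynomial $f\in L_{k+1}$, however $f$ depends on $\omega$.
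\end{itemize}
\end{proposition}

\begin{proof}
a) Fix a finite set $F\subset Z_k$. Averaging over signs $\varepsilon_p=\pm1$ removes the cross terms, and $|\chi_p|=1$. Hence
$$
\sum_{p\in F}w(p)^2\|f_p\|_{L^2(\Omega)}^2
=2^{-|F|}\sum_{\varepsilon\in\{\pm1\}^F}\Big\|\sum_{p\in F}\varepsilon_pw(p)\chi_pf_p\Big\|_{L^2(\Omega)}^2\leq\tn{f}_k^2.
$$
Now let $F$ increase to $Z_k$.

b) A frequency $p$ satisfying \eqref{NR} has distinct entries, and it is determined by the set of its entries. The corresponding $\chi_p$ are therefore orthonormal. As the $f_p$ are constants,
$$\Big\|\sum_pm(p)\chi_pf_p\Big\|_{L^2(\Omega)}^2=\sum_p|m(p)|^2|f_p|^2\leq\|f\|_{H^\alpha_k}^2.$$
The reverse inequality is a).

c) Let $g:=B_\pi^\omega f$. By \eqref{B}, $\chi_qg_q=\sum_{p:\,\pi p=q}\chi_pf_p$. So, for every $m$ as in \eqref{Norm},
$$\sum_{q\in Z_k}m(q)\chi_qg_q=\sum_{p\in Z_{k+1}}m(\pi p)\chi_pf_p.$$
The sum on the right is finite, and $|m(\pi p)|\leq w(\pi p)\leq3^{\alpha/2}w(p)$ by \eqref{weight}. Its $L^2(\Omega)$ norm is thus at most $3^{\alpha/2}\,\tn{f}_{k+1}$.
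\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

The space $\{f\in L_k:\tn{f}_k<\infty\}$ is complete in the norm \eqref{Norm}. Indeed, by a), a Cauchy sequence $(f^n)$ has a limit $f$ in $L_k$. Each finite sum in \eqref{Norm} is continuous on $L_k$, so $\tn{f-f^n}_k\leq\liminf_\ell\tn{f^\ell-f^n}_k$, which tends to $0$ as $n\to\infty$.

Let $X_k$ be the closure of the polynomials in this space. Then $X_k$ is admissible. Property i) is a), and iii) holds by definition. Property ii) holds because multipliers preserve polynomials and $|\mu m|\leq w$ whenever $|\mu|\leq1$ and $|m|\leq w$.

By c), \eqref{OneStep} holds with $K=3^{\alpha/2}$. Applying b) to $\gamma_0^{(k)}-P_F\gamma_0^{(k)}$ and to $\gamma_0^{(k)}$, we see that $\gamma_0^{(k)}\in X_k$ and $\|\gamma_0^{(k)}\|_{X_k}=\|\gamma_0^{(k)}\|_{H^\alpha_k}$. Proposition \ref{Summation} and a) now yield the theorem. \qed

\begin{remark}
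Part c) is consistent with the obstruction to estimating chains of collisions on general data, described in \cite[Subsection 6.1]{SoSt}. What fails for such data is b). For instance, if $f=\sum_rc_re_{(r;r)}$ is deterministic, then all the relevant $\chi_p$ equal $1$. In this case $\tn{f}_1=\sum_r\langle r\rangle^{2\alpha}|c_r|$, which is not controlled by $\|f\|_{H^\alpha_1}$.
\end{remark}

\end{document}
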